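# Arithmetic Recurrences and Log-Normal Statistics of Eigenfunction Scars

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fluctuations of scar intensities about the linear envelope are determined, with no statistical assumption, for an infinite family of deterministic chaotic systems: quantum cat maps of squarefree discriminant, in their Hecke eigenbasis. The envelope of Kaplan and Heller is confirmed, but their Porter–Thomas law is replaced by a log-normal one. For a Gaussian wavepacket on any periodic orbit, the logarithm of the intensity, sampled from the local density of states, is asymptotically normal with mean $\frac12\log\log N$ and variance $\log\log N$. The inverse participation ratio is $\kappa\log N+O(1)$. A fraction $(\log N)^{-1/2+o(1)}$ of the eigenstates carries the scar, and almost all eigenstates avoid the orbit. The effect is traced to a hierarchy of long-time recurrences, and it occurs even when the spectrum is nondegenerate.

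## I. Introduction

In 1984 Heller [1] showed that the linearized motion near an unstable periodic orbit forces some eigenstates to be enhanced there. Linearized dynamics fixes only a smooth envelope $S_{\rm lin}$ for the intensities. It does not decide whether the enhancement is shared by many states or concentrated on a few. Kaplan and Heller [2] called these alternatives "egalitarian" and "totalitarian". Assuming that new long-time recurrences are random, they found, for a Gaussian wavepacket on a fixed point with exponent $\lambda$,

$$
I_n=S_{\rm lin}(\theta_n)\,|r_n|^2,\qquad {\rm IPR}=F\sum_T\frac1{\cosh\lambda T}. \tag{1}
$$

Here $I_n$ is the intensity of the eigenstate with quasi-energy $\theta_n$, scaled to have mean one, and IPR is its mean square. The $r_n$ are Gaussian, and $F$ is 2 or 3, multiplied by any symmetry factor. Scar strength is thus predicted to be independent of $\hbar$.

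This theory has been extended to intensity tails [3], optimized test states [4], joint distributions [5] and finite-size corrections [6]. In each case the long-time statistics are assumed and then tested numerically. Rigorous results are available for the quantum cat maps of Hannay and Berry [7], whose arithmetic symmetries were studied in [8,9]. Kurlberg and Rudnick [10] found the value distribution of Hecke eigenstates in the position representation for split primes. Faure, Nonnenmacher and De Bièvre [11] used exceptionally degenerate spectra to construct strongly scarred states. Neither work gives the distribution of scar intensities, and to our knowledge it has not been derived for any deterministic chaotic map.

The aims of this paper are (1) to compute the long-time recurrences of a wavepacket on any periodic orbit of a cat map; (2) to obtain the resulting IPR; (3) to derive the law which replaces Eq. (1); and (4) to show that these systems reach the totalitarian limit.

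Several ideas come from number theory. Periods of theta functions are known to give central values of Hecke $L$-functions [12], for which Keating and Snaith conjectured log-normal statistics [13]. Weighted central limit theorems for other families are due to Fazzari [14] and to Bui, Evans, Lester and Pratt [15]. We use truncated Euler products as in Radziwiłł and Soundararajan [16]. The splitting by large prime factors, and the comparison of a few prime sums with a random model, follow Harper [17]. None of their theorems is needed below.

We first state the results and construct the model. We then compute the recurrences and show that they build a hierarchy of envelopes, from which the intensity distribution follows.

## II. How strong is a scar?

Let $A\in SL_2(\mathbb Z)$ have trace at least 3 and squarefree discriminant $D=({\rm tr}A)^2-4$, with eigenvalues $e^{\pm\lambda}$. An example is Arnold's map $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, with $D=5$. Let $x_0$ be a periodic point on the torus, of period $T_0$ and denominator $m$. The Hilbert space dimension is

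$$N=p^k,\qquad p \text{ an odd prime},\quad p\nmid m,\quad \left(\tfrac Dp\right)=-1 .$$

We let $N\to\infty$ through such values in any manner, and write $L=\log\log N$.

Let $|g\rangle$ be a minimum uncertainty Gaussian at $x_0$, aligned with the stable and unstable manifolds, with fixed aspect ratio. Let $\psi_n$ be the Hecke eigenstates of the quantum map $U$ (Section III), with eigenvalues $e^{i\theta_n}$. Define

$$
w_n=|\langle g|\psi_n\rangle|^2,\qquad I_n=Nw_n,\qquad {\rm IPR}=N\sum_n w_n^2 .
$$

The linear envelope is $S_{\rm lin}(\theta)=\sum_{T\in T_0\mathbb Z}e^{i(\theta_0-\theta)T}(\cosh\lambda T)^{-1/2}$, where $\theta_0T_0$ is the quantum phase of the orbit.

What is proved:

- **The IPR diverges.** There is a constant $\kappa>0$, depending only on $A$ and $x_0$, such that
$${\rm IPR}=\kappa\log N+O(1). \tag{2}$$
At the origin, $\kappa=\frac6{\pi\sqrt D}\prod_{p'|D}\frac{2p'}{p'+1}$, the product being over primes. For Arnold's map this is $2\sqrt5/\pi$.

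- **Intensities are log-normal, independently of quasi-energy.** For every real $\beta$ and every arc $\mathcal J$,
$$\sum_{\substack{\theta_n\in\mathcal J\\ \log I_n\le L/2+\beta\sqrt L}}w_n=\Phi(\beta)\int_{\mathcal J}S_{\rm lin}(\theta)\frac{d\theta}{2\pi}+o(1), \tag{3}$$
where $\Phi$ is the standard normal distribution function.

- **The scar is totalitarian.** For fixed $0<f<1$, the least number of eigenstates with total weight at least $f$ is
$$N\exp\left[-L/2+\Phi^{-1}(f)\sqrt L+o(\sqrt L)\right]. \tag{4}$$
For every $\delta>0$, all but $o(N)$ eigenstates satisfy
$$I_n\le(\log N)^{-1/2+\delta}. \tag{5}$$

- **Degeneracy is not the cause.** For Arnold's map with $N=3^k$ the spectrum of $U$ is simple, so these statements involve no choice of basis.

What is not claimed:

- Cat maps are not generic, and the results do not contradict Eq. (1) for generic systems.
- Equation (3) weights each state by $w_n$, as the local density of states does. For a uniformly chosen state we prove only the upper bound (5).

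Below, $c$, $C$ and all implied constants depend only on $A$, $x_0$ and the aspect ratio.

## III. Model system: quantum cat maps

### A. Rational symmetries

Since $D$ is squarefree, $\mathcal O=\mathbb Z[A]$ is the ring of integers of the field $\mathbb Q[A]\cong\mathbb Q(\sqrt D)$. The lattice $\Lambda=\mathbb Z^2$ is isomorphic to an ideal of $\mathcal O$. We have $D\equiv5\pmod 8$ and $D\not\equiv1\pmod3$, so 2 is inert and every split prime is at least 5. The letter $\ell$ always denotes a split prime. A bar on an element of the field denotes Galois conjugation.

Let $\mathcal G$ be the group of matrices of determinant one in $\mathbb Q[A]$. An element $B$ has eigenvalue $\pm e^{\tau(B)}$ on the unstable direction. Let $v_\ell(B)$ be its valuation at a chosen prime above $\ell$. The valuation at the conjugate prime is then $-v_\ell(B)$, and at nonsplit primes it is zero. In particular the denominators of $B$ are prime to $2p$. The elements with all $v_\ell=0$ are $\pm A^T$, because $({\rm tr}A+\sqrt D)/2$ is the smallest unit of norm one exceeding 1.

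We define

$$
r(B)=\prod_\ell\ell^{|v_\ell(B)|}=[\Lambda:\Lambda\cap B\Lambda],\qquad h(B)=r(B)\cosh\tau(B), \tag{6}
$$

and call $h$ the height. It satisfies $h(BB')\le2h(B)h(B')$.

By Hilbert's Theorem 90, $B=\alpha/\bar\alpha$ for a primitive $\alpha\in\mathcal O$, unique up to sign. Put $|\alpha|^2=\alpha_u^2+\alpha_s^2$, where $\alpha_u,\alpha_s$ are its eigenvalues, and $D_\alpha=\gcd(\det\alpha,D)$. Then $|\det\alpha|=D_\alpha r(B)$, so $h(B)=|\alpha|^2/2D_\alpha$.

Let $\mathcal G_0$ consist of the $B$ with $Bx_0-x_0\in\Lambda+B\Lambda$. This condition says that $B(x_0+z')=x_0+z$ for some $z,z'\in\Lambda$. Comparing valuations at the primes where $x_0$ is not integral gives $v_\ell(B)=0$ for all $\ell\,|\,m$. Hence $\mathcal G_0$ is the subgroup of elements which are units at the primes dividing $m$ and whose reduction mod $m$ fixes $x_0$.

Membership in $\mathcal G_0$ is a congruence condition on $\alpha$ mod $mD$, satisfied by $\alpha\equiv1$. Counting primitive lattice points in discs, class by class, gives $\kappa X+O(\sqrt X\log X)$ elements of height at most $X$, with $\kappa>0$. Thus

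$$
\sum_{B\in\mathcal G_0,\ h\le X}\frac1{h(B)}=\kappa\log X+O(1). \tag{7}
$$

At the origin $\mathcal G_0=\mathcal G$. The lattice $\mathcal O$ has covolume $\sqrt D$, primitive points have density $6/\pi^2$, and a fraction $1/(p'+1)$ of them have $p'|D_\alpha$. This gives the value of $\kappa$ stated above.

### B. Quantization

With $\hbar=1/2\pi N$, phase space translations obey $\hat T_x\hat T_{x'}=e^{-i\pi Nx\wedge x'}\hat T_{x+x'}$. For rational $x$ with odd denominators, put $t(x)=\hat T_x$ if $x\equiv0\pmod2$, and $t(x)=-\hat T_x$ otherwise. Since $N$ is odd, $t(x)t(x')=t(x+x')$ whenever $Nx\wedge x'$ is an integer.

The Hilbert space consists of the distributions invariant under $t(\Lambda)$. This is the standard torus quantization with antiperiodic boundary conditions [18]. The space has dimension $N$ and is the range of $\Pi=\sum_{z\in\Lambda}t(z)$ on Schwartz functions. Its inner product is $\langle\Pi\varphi|\psi\rangle=\int\varphi^*\psi$. The $N^2$ operators $t(z/N)$, $z\in\Lambda/N\Lambda$, form an orthogonal basis of operators on it.

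Take symplectic coordinates $(x_u,x_s)$ along the two manifolds in which the Gaussian $g_0$, centered at the origin, is circular. Then $|g\rangle=\Pi\hat T_{x_0}g_0$, up to a normalization $1+O(e^{-cN})$.

Let $M(B)$ be the squeezing operator for $e^{\tau(B)}$, multiplied by parity if the eigenvalues of $B$ are negative. This is a representation of $\mathcal G$, and $M(B)t(x)M(B)^{-1}=t(Bx)$. Gaussian integration gives $\langle g_0|M(B)|g_0\rangle=(\cosh\tau)^{-1/2}$ and

$$
|\langle g_0|\hat T_xM(B)|g_0\rangle|
=\frac{\exp\left[-\pi N\left(\frac{x_u^2}{1+e^{2\tau}}+\frac{x_s^2}{1+e^{-2\tau}}\right)\right]}{\sqrt{\cosh\tau}}
=\frac{e^{-\pi N|\bar\alpha x|^2/|\alpha|^2}}{\sqrt{\cosh\tau}}. \tag{8}
$$

On the torus we use the familiar lattice intertwiner [19],

$$
V(B)=r(B)^{-1/2}\sum_{z\in\Lambda/(\Lambda\cap B\Lambda)}t(z)M(B).
$$

It preserves the Hilbert space, and $U=V(A)$. Explicitly,

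$$
V(B)\Pi=r(B)^{-1/2}\sum_{(z,z')}t(z)t(z')M(B), \tag{9}
$$

where $(z,z')\in\Lambda\times B\Lambda$ runs over one pair for each value of $z+z'\in\Lambda+B\Lambda$. The coefficient of $\hat T_0$ in the sum is 1. Taking adjoints in Eq. (9) gives $V(B)^\dagger=V(B^{-1})$.

Every class in $\Lambda/N\Lambda$ has a representative $z$ with $Bz\in\Lambda$. For this representative $t(Bz/N)$ commutes with $t(\Lambda)$, so

$$V(B)\,t(z/N)=t(Bz/N)\,V(B).$$

By Schur's lemma, $V(B)V(B')$ is therefore a multiple of $V(BB')$. To find the multiple, put $\Lambda_1=B\Lambda$ and $\Lambda_2=BB'\Lambda$. Then $V(B)V(B')\Pi$ is $[r(B)r(B')]^{-1/2}$ times the sum of $t(z_0)t(z_1)t(z_2)M(BB')$ over

$$z_0\in\Lambda/(\Lambda\cap\Lambda_1),\qquad z_1\in\Lambda_1/(\Lambda_1\cap\Lambda_2),\qquad z_2\in\Lambda_2 .$$

Suppose $z_0+z_1+z_2=0$. The distributive law for ideals gives

$$z_1\in\Lambda_1\cap(\Lambda+\Lambda_2)=(\Lambda_1\cap\Lambda)+(\Lambda_1\cap\Lambda_2).$$

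We may thus choose the representative $z_1$ in $\Lambda$. All three vectors then lie in $\Lambda$, and the term has phase 1. So the coefficient of $\hat T_0$, and hence the multiple, is positive. For $B'=B^{-1}$ there are exactly $r(B)$ such terms, so $V(B)V(B^{-1})=1$. It follows that each $V(B)$ is unitary, that the multiple is always 1, and that $V$ is a representation of $\mathcal G$.

### C. Hecke eigenstates

Up to a phase, $V(B)$ depends only on the reduction of $B$ to the group $\mathcal C$ of norm one elements of $\mathcal O/N$. These are the Hecke operators of [8]. Each $b\in\mathcal C$ equals $\gamma/\bar\gamma$, where $\gamma$ is whichever of $1+b$ and $\sqrt D(1-b)$ is invertible. Hence $\mathcal G\to\mathcal C$ is onto, $|\mathcal C|=N(1+1/p)$, and the norm maps onto $(\mathbb Z/N)^\times$.

Suppose $B-1$ is $p^{k-i}$ times a unit mod $N$, with $0\le i\le k$. Then $B$ fixes exactly the classes in $p^i\Lambda/N\Lambda$. We can evaluate $|{\rm Tr}\,t(x)^{-1}V(B)|^2$ as the trace of conjugation in the basis $t(z/N)$. It equals $p^{2(k-i)}$ for $x\in p^{-i}\Lambda$, and zero for the other $x\in\Lambda/N$. Therefore

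$$
V(B)=\sum_{x\in p^{-i}\Lambda/\Lambda}c_x\,t(x),\qquad|c_x|=p^{-i},\qquad|{\rm Tr}\,V(B)|=p^{k-i}. \tag{10}
$$

The sum of the squared multiplicities of the joint eigenspaces is the average of $|{\rm Tr}\,V|^2$ over $\mathcal C$. This is the number of orbits of $\mathcal C$ on $\mathcal O/N$. An orbit is labeled by its valuation $i$ and by the norm of its unit part mod $p^{k-i}$, so there are $\sum_{i=0}^k|(\mathbb Z/p^{k-i})^\times|=N$ orbits. Every multiplicity is therefore one, as is known [20].

The Hecke eigenstates are defined by $V(B)\psi_n=\chi_n(B)\psi_n$. The $N$ characters $\chi_n$ are distinct and lie in a single coset of the character group of $\mathcal C$.

For Arnold's map, $A^2=-1+3A$. Hence $A$ has order $4\cdot3^{k-1}=|\mathcal C|$ modulo $3^k$. For $N=3^k$, every $V(B)$ is then a phase times a power of $U$, and $U$ has simple spectrum.

## IV. Recurrences beyond the linear theory

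### A. Return amplitudes

Let $a(B)=\langle g|V(B)|g\rangle=\sum_nw_n\chi_n(B)$. By Eq. (9), this is $r(B)^{-1/2}$ times a sum of overlaps (8), with unimodular coefficients, at the distinct points

$$x\in Bx_0-x_0+\Lambda+B\Lambda\subset(m\bar\alpha)^{-1}\Lambda .$$

The point $x=0$ occurs exactly when $B\in\mathcal G_0$. Bounding the other terms by Eq. (8), we find for $h\lesssim N$

$$
a(B)=a_0(B)+O\!\left(h^{-1/2}e^{-cN/h}\right),\qquad
a_0(B)=\begin{cases}\eta(B)\,h(B)^{-1/2},&B\in\mathcal G_0,\\0,&\text{otherwise,}\end{cases} \tag{11}
$$

with $|\eta|=1$.

The phase $\eta$ is a character of $\mathcal G_0$. To see this, take $B,B'\in\mathcal G_0$, and let $x_1$ be $x_0$ times an integer which is $1$ mod $m$ and divisible by $r(B)r(B')$. Replacing $x_0$ by $x_1$ changes $|g\rangle$ only by a phase. The vectors $z=x_1-Bx_1$, $z'=x_1-B'x_1$ and $Bz'$ lie in $\Lambda$, and the central terms are given by

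$$t(z)\hat T_{Bx_1}=\eta(B)\hat T_{x_1},\qquad t(z')\hat T_{B'x_1}=\eta(B')\hat T_{x_1}.$$

Conjugating the second identity by $M(B)$ and multiplying by $t(z)$ gives $\eta(BB')=\eta(B)\eta(B')$.

For $B=A^T$, Eq. (11) is the linear theory, and $S_{\rm lin}(\theta)=\sum_Ta_0(A^T)e^{-i\theta T}$. The remaining $B$ give new recurrences. The operator $V(B)$ splits the wavepacket into $r(B)$ pieces, and for $B\in\mathcal G_0$ one piece lands on the orbit. For Arnold's map with $N=3^k$, these are actual revivals of $U^T|g\rangle$.

### B. Inverse participation ratio

Parseval's identity gives ${\rm IPR}=(N/|\mathcal C|)\sum_{b\in\mathcal C}|a(b)|^2$, where $|a(b)|$ is evaluated on any lift of $b$.

We say that $b$ has type $(B,i)$ if $i\ge0$ is the least integer for which $b\equiv B\pmod{p^{k-i}}$, and we put $H=p^{2i}h(B)$. Write $b=\gamma/\bar\gamma$. The solutions of $\alpha'\equiv b\bar\alpha'\pmod N$ form the lattice $\mathbb Z\gamma+N\mathcal O$, of index $N$ in $\mathcal O$. Its primitive vectors are the $p^i\alpha$ belonging to the types $(\alpha/\bar\alpha,i)$ of $b$.

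By Minkowski's theorem every $b$ has a type with $H\le CN$. It has at most one with $H\le cN$, since the lengths of two independent lattice vectors have product at least $N\sqrt D$.

Write a lift of $b$ as $B'B$, and expand $V(B')$ by Eq. (10). The argument for Eq. (11) now gives distinct points in $(p^im\bar\alpha)^{-1}\Lambda$, with the extra factor $p^{-i}$. The zero point again occurs exactly when $B\in\mathcal G_0$. So for $H\le CN$,

$$|a(b)|^2=H^{-1}\left[1_{B\in\mathcal G_0}+O(e^{-cN/H})\right].$$

For large $N$, the bound $H\le CN$ forces $i<k$. A given type then belongs to $n_i$ elements $b$, where $n_0=1$ and $n_i=p^i-p^{i-1}$ for $i\ge1$. The cutoffs $cN$ and $CN$ give lower and upper bounds, and Eq. (7), used for $\mathcal G_0$ and for $\mathcal G$, yields

$$
\sum_b|a(b)|^2=\sum_{p^{2i}\le CN}\frac{n_i}{p^{2i}}\left[\kappa\log\frac N{p^{2i}}+O(1)\right]=\left(1+\frac1p\right)\kappa\log N+O(1).
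$$

This proves Eq. (2).

### C. Intensities as a sum over recurrences

Let $\mathbb E_P$ be the uniform average over eigenstates. Put $N_1=N/\log^2N$ and

$$J(\chi)=\sum_{h(B)\le N_1}a_0(B)^*\chi(B),$$

which is real. We claim that

$$
\mathbb E_P(I-J)^2\lesssim L. \tag{12}
$$

Equation (2) gives $\mathbb E_PI^2$. Equations (7) and (11) give $\mathbb E_P\,IJ=\kappa\log N_1+O(1)$, and the diagonal terms of $\mathbb E_PJ^2$ have this value too. It remains to show that the off-diagonal terms are $O(1)$.

By Eq. (10), $|\mathbb E_P\chi(B/B')|=\gcd(\alpha\wedge\alpha',N)/N$, where the determinant is taken in the basis $1,A$. We may assume $|\alpha|\le|\alpha'|\le R$, with $R^2\asymp N_1$. For fixed $\alpha$ and a fixed value of $\alpha\wedge\alpha'$, the points $\alpha'$ lie on a line with spacing $|\alpha|$. Hence $\sum1/|\alpha'|\lesssim\log N/|\alpha|$. The nonzero determinants are $O(|\alpha|R)$, and their greatest common divisors with $p^k$ sum to $O(|\alpha|R\log N)$. The off-diagonal total is therefore

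$$\lesssim\frac{R\log^2N}N\sum_{|\alpha|\le R}\frac1{|\alpha|}\lesssim1 .$$

This proves Eq. (12).

## V. A random model for the recurrences

### A. One phase for each prime

From now on $\ell\nmid m$. Let $\mathcal G'\supset\mathcal G_0$ be the group of $B$ with $v_{\ell'}(B)=0$ for all split $\ell'|m$. Since the class group is finite, its valuation vectors form a subgroup of finite index in $\bigoplus_\ell\mathbb Z$. That subgroup is free, so $\mathcal G'$ embeds with finite index in

$$\tilde{\mathcal G}=\{\pm A^T\}\times\textstyle\bigoplus_\ell\mathbb Z .$$

The homomorphism $\tau$ extends uniquely to $\tilde{\mathcal G}$, and Eq. (6) defines $r$ and $h$ there. We set $a_0=0$ outside $\mathcal G_0$. Choose $B_\ell\in\tilde{\mathcal G}$ with $v_\ell=1$, all other valuations zero, and $|\tau(B_\ell)|\le\lambda/2$.

We extend each character from $\mathcal G'$ to $\tilde{\mathcal G}$ by choosing uniformly among its extensions. The average of $\chi(B)$ is then unchanged on $\mathcal G'$ and vanishes outside it. We use three ensembles:

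- $P$ chooses an eigenstate uniformly.
- $Q$ chooses it with probability $w_n$, so that $dQ=I\,dP$.
- $\mathcal H$ is uniform on the whole coset of $|\mathcal C|$ characters, so that $P\le\frac43\mathcal H$.

They satisfy

$$
\mathbb E_Q\chi(B)=a_0(B)+O(e^{-c\sqrt N})\qquad(h\le\sqrt N), \tag{13}
$$

$$
\mathbb E_{\mathcal H}\chi(B)=0\qquad(B\ne1,\ h<N^2/4). \tag{14}
$$

The first is Eq. (11). For the second, suppose $B\equiv1\pmod N$ and $B\neq1$. Then the coefficient of $A$ in $\alpha$ is a nonzero multiple of $N$, so $|\alpha|^2\ge N^2D/2$.

Let $\nu(\omega)$ be the probability density with Fourier transform $(\cosh\tau)^{-1/2}$, that is, the spectral density of $g_0$ under squeezing. It is continuous, and it decays exponentially because its transform is analytic and decaying in a strip. Let $\Xi$ be the finite set of extensions of $\eta$ to $\tilde{\mathcal G}$. For a label $u=(\omega,\xi)\in\mathbb R\times\Xi$, put

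$$\phi_u(B)=\xi(B)e^{i\omega\tau(B)},\qquad\chi_u=\chi\,\phi_u^* .$$

The model ensemble $Q_*$ is

$$\chi(B)=\phi_{u_0}(B)\prod_\ell\zeta_\ell^{v_\ell(B)},$$

with all factors independent. In $u_0=(\omega_0,\xi_0)$, $\omega_0$ has density $\nu$ and $\xi_0$ is uniform. Each $\zeta_\ell$ has density

$$
S^{(\ell)}(\zeta)=\frac{1-1/\ell}{|1-\zeta/\sqrt\ell|^2}=\sum_{v\in\mathbb Z}\ell^{-|v|/2}\zeta^v
$$

relative to the uniform measure on the unit circle. By construction $\mathbb E_{Q_*}\chi(B)=a_0(B)$ for every $B$.

### B. Nested envelopes

We fix the scales

$$
d=\lceil L^2\rceil,\quad\Delta=L^{1/3},\quad y_j=\exp(e^{j\Delta}),\quad Z_j=y_j^{10d},\qquad1\le j\le j_*=\lfloor L/\Delta\rfloor-1 .
$$

Note that $\log y_{j_*}\le e^{-\Delta}\log N$. By Mertens' theorem for split primes,

$$
\sum_{\ell\le y_{j_*}}\frac1\ell=\frac L2+O(\Delta). \tag{15}
$$

We discretize the labels. Let $\Theta=10\lambda d$, and keep the $\omega\in(2\pi/\Theta)\mathbb Z$ with $|\omega|\le L^2$. This leaves $O(L^4)$ labels, with weights $\nu_u=2\pi\nu(\omega)/\Theta|\Xi|$. Poisson summation gives

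$$
\sum_u\nu_u\phi_u(B)=r(B)^{1/2}a_0(B)+O(e^{-cL^2})\qquad(|\tau(B)|\le4\lambda d). \tag{16}
$$

In particular $\sum_u\nu_u\to1$.

The envelope at scale $j$ is $S_j(\chi)=\prod_{\ell\le y_j}S^{(\ell)}(\chi(B_\ell))$. It equals $|E_j(1)|^2$, where

$$E_j(s)=\prod_{\ell\le y_j}\frac{(1-1/\ell)^{1/2}}{1-s\chi(B_\ell)/\sqrt\ell}.$$

Let $\tilde E_j$ be the Taylor polynomial of degree $d$ in $s$, and put $\tilde S_j=|\tilde E_j(1)|^2$. This is a nonnegative trigonometric polynomial with constant term at most 1.

Write $Y_j(\chi)=\sum_{\ell\le y_j}\chi(B_\ell)/\sqrt\ell$. Since $\ell\ge5$, we have $|\log E_j(s)|\le|sY_j|+CL$ for $|s|\le2$. For independent uniform phases, the $L^4$ norm of $E_j(s)$ is at most $e^{CL}$. Cauchy's estimate on $|s|=2$ therefore gives

$$
\tilde S_j=S_j\,(1+o(1))\ \text{ if }|Y_j|\le d/10,\qquad\|S_j-\tilde S_j\|_2\le2^{-d}e^{CL},\qquad\|\tilde S_j\|_2\le e^{CL}. \tag{17}
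$$

Here $\|\cdot\|_2$ is the square-sum norm of the Fourier coefficients.

### C. Comparison with the quantum map

Let $\mathbf X(\chi)$ be the real vector with the following $O(L^5)$ components:

- the real and imaginary parts of $L\chi(A)$;
- the real and imaginary parts of every $Y_j(\chi_u)$;
- the sums
$$
X_j(\chi_u)=\sum_{\ell\le y_j}\left[\frac{2\,{\rm Re}\,\chi_u(B_\ell)}{\sqrt\ell}+\frac{{\rm Re}\,\chi_u(B_\ell)^2-1}\ell\right]=\log S_j(\chi_u)+O(1).
$$

Let $\mathcal E^+$ denote the neighborhood of radius one of a Borel set $\mathcal E$ in the maximum norm. We claim that

$$
Q(\mathbf X\in\mathcal E)\le Q_*(\mathbf X\in\mathcal E^+)+O(e^{-L^2}), \tag{18}
$$

and likewise with $Q$ and $Q_*$ exchanged.

Take a frequency vector $\mathbf f$ with components at most $L^6$, so that $|\mathbf f|_1\lesssim L^{11}$. Under $Q_*$, given $u_0$, the variable $\mathbf f\cdot\mathbf X$ is a constant of size $O(L|\mathbf f|_1)$ plus independent terms. The term for $\ell$ has size $O(|\mathbf f|_1/\sqrt\ell)$ and mean $O(|\mathbf f|_1/\ell)$. Hoeffding's lemma gives $\mathbb E_{Q_*}e^{3|\mathbf f\cdot\mathbf X|}\le\exp(CL^{23})$. For an even integer $q\sim L^{24}$ it follows that

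$$\mathbb E_{Q_*}(\mathbf f\cdot\mathbf X)^q/q!\le e^{-q}.$$

The powers of $\mathbf f\cdot\mathbf X$ up to the $q$th involve only heights $N^{o(1)}$, and their coefficients have absolute sum $N^{o(1)}$. By Eq. (13) these moments agree under $Q$ and $Q_*$ to within $e^{-c\sqrt N}$. Taylor's theorem then shows that the two characteristic functions differ by at most $3e^{-q}$ at $\mathbf f$.

Now add independent Gaussian noise of standard deviation $L^{-2}$ to each component. The noise exceeds $1/2$ somewhere with probability $O(e^{-cL^4})$. In the Fourier inversion formula, frequencies outside the above range contribute at most $e^{-L^8/4+O(L^5\log L)}$. The two smoothed densities thus differ everywhere by at most $e^{-L^7}$.

The box of half-width $L^3$ has volume $e^{O(L^5\log L)}$. By Hoeffding's lemma, the smoothed model puts mass $O(e^{-L^2})$ outside it. The smoothed laws are therefore within $O(e^{-L^2})$ in total variation. Removing the noise gives Eq. (18).

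## VI. From envelopes to individual intensities

The sum $J$ reaches heights of nearly $N$, so it cannot be compared directly with the model. We divide it into pieces, each of which factors into an envelope and a remainder of controlled size.

### A. Separation of scales

Let $\rho_j(B)=\prod_{\ell>y_j}\ell^{|v_\ell(B)|}$. The *class* of $B\in\tilde{\mathcal G}$ is the largest $j$ with $\rho_j(B)\le N/Z_j$, or zero if there is none. For $j\ge1$, membership in class $j$ does not depend on the valuations at $\ell\le y_j$.

Let $\mathcal R_j$ consist of the elements of class $j$ of the form $A^T\prod_{\ell>y_j}B_\ell^{v_\ell}$ with $-\lambda/2\le\tau<\lambda/2$. Class $j$ is then exactly the set of products

$$\pm A^TB'B'',\qquad B'=\prod_{\ell\le y_j}B_\ell^{v_\ell},\qquad B''\in\mathcal R_j,$$

and this factorization is unique.

Define $R_j(\chi)=\sum_{\mathcal R_j}r(B'')^{-1/2}\chi(B'')$. Its coefficients satisfy

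$$
\mu_j=\sum_{\mathcal R_j}\frac1{r(B'')}\lesssim e^{2\Delta}. \tag{19}
$$

To prove this, note that there are $O(X)$ valuation vectors with $r\le X$, since they label distinct ideals of norm $r$. By Eq. (7), those with $r\le y_j$ have $\sum1/r\gtrsim\log y_j$. Adding them to the valuation vectors of $\mathcal R_j$ gives distinct vectors with $r\le N$. If $j<j_*$, these also have $r>N/Z_{j+1}$. Thus $\mu_j\log y_j$ is $O(\log Z_{j+1})$ for $j<j_*$, and $O(\log N)$ for $j=j_*$. Both cases give Eq. (19).

Now put

$$
J_j(\chi)=\sum_u\nu_u\Big[\sum_{\pm,\ |T|\le2d}\chi_u(\pm A^T)\Big]\,\tilde S_j(\chi_u)\,R_j(\chi_u). \tag{20}
$$

Each $B'$ occurring in $\tilde S_j$ has at most $2d$ factors $B_\ell^{\pm1}$, so $|\tau(B')|\le\lambda d$. Every term of $J_j$ therefore has $|\tau|\le4\lambda d$ and height at most $y_j^{2d}e^{4\lambda d}N/Z_j\le N_1$.

The coefficients of $J_j$ differ from $a_0^*$, restricted to class $j$, by $O(e^{-cL^2})$ in square-sum norm. This follows in three steps.

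1. Evaluate the sum over $u$ by Eq. (16).
2. Restore the terms with $|T|>2d$. They have $|\tau|\ge\lambda(|T|-d-1)$, so they carry exponentially small factors $(\cosh\tau)^{-1/2}$.
3. Replace $\tilde S_j$ by $S_j$, whose coefficients are $r(B')^{-1/2}$. Here we use that $\sum_T1/\cosh(\tau+\lambda T)$ is bounded.

By Eqs. (17) and (19), each step costs at most $e^{-cL^2+CL}$.

The terms of $J$ in class zero have $N/Z_1<h\le N_1$. By Eq. (7), their squared coefficients sum to $O(\log Z_1)=O(e^{2\Delta})$. We apply Eq. (14) to $|J-\sum_jJ_j|^2$ and then use Eq. (12). This shows that $W_0=I-\sum_jJ_j$ obeys

$$
\mathbb E_P|W_0|^2\lesssim e^{2\Delta}. \tag{21}
$$

### B. The envelopes determine the intensity

All heights in $\tilde S_j|R_j|^2$ are at most $y_j^{2d}e^{2\lambda d}(N/Z_j)^2<N^2/4$. The two factors involve disjoint sets of primes, so Eq. (14) gives

$$
\mathbb E_{\mathcal H}\,\tilde S_j(\chi_u)|R_j(\chi_u)|^2\le\mu_j. \tag{22}
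$$

Define the full envelope

$$\mathcal S=1+\sum_{j,u}\nu_u\tilde S_j(\chi_u).$$

The bracket in Eq. (20) has modulus at most $8d+2$. Apply the inequality $|x|\le e^{3\Delta}+e^{-3\Delta}|x|^2$ to $W_0$ and to each $R_j$. With Eqs. (19), (21) and (22), we obtain

$$I\le(8d+2)e^{3\Delta}\mathcal S+W,\qquad W\ge0,\qquad\mathbb E_PW\lesssim L^3e^{-\Delta}\to0 .$$

On the event $I>e^{4\Delta}\mathcal S$ we have $I\le2W$ for large $N$. Since $dQ=I\,dP$, this event has $Q$-probability at most $2\,\mathbb E_PW\to0$. In the other direction,

$$Q(I<e^{-\Delta}\mathcal S)\le e^{-\Delta}\,\mathbb E_P\mathcal S\lesssim Le^{-\Delta}\to0 .$$

So with $Q$-probability tending to one,

$$
\log I=\log\mathcal S+O(L^{1/3}). \tag{23}
$$

## VII. Distribution of intensities

### A. States which carry the scar

Under $Q_*$, Hoeffding's lemma shows that all the $|Y_j(\chi_u)|$ are below $d/20$ with probability tending to one. By Eq. (18), under $Q$ they are below $d/10$ with probability tending to one. On that event Eq. (17) gives

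$$
\log\mathcal S=\log\Big(1+\sum_{j,u}\nu_ue^{X_j(\chi_u)}\Big)+O(1). \tag{24}
$$

A unit displacement of $\mathbf X$ changes the logarithm on the right by at most 1, and changes $\theta=\arg\chi(A)$ by $O(1/L)$. By Eq. (18), it is enough to find the joint law of this logarithm and $\theta$ in the model.

Under $Q_*$, the angle $\theta$ depends only on $u_0$. Its Fourier coefficients are $a_0(A^T)$, so it has the bounded density $S_{\rm lin}/2\pi$. The variable

$$\Gamma=\sum_{\ell\le y_{j_*}}\log S^{(\ell)}(\zeta_\ell)$$

is independent of $u_0$. Its terms are independent and bounded, with means $-\log(1-1/\ell)$ and variances $2/\ell+O(\ell^{-3/2})$. By Eq. (15) and Lindeberg's theorem, $(\Gamma-L/2)/\sqrt L$ tends to a standard normal variable.

It remains to compare the right side of Eq. (24) with $\Gamma$.

For the upper bound, $e^\Gamma$ is the joint density of the $\zeta_\ell$. Dividing by it gives a uniform average, so

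$$\mathbb E_{Q_*}e^{-\Gamma}=\mathbb E_{Q_*}S_j(\chi_u)e^{-\Gamma}=1 .$$

Markov's inequality bounds the right side of Eq. (24) by $\Gamma+O(\log L)$, with probability $1-O(1/L)$.

For the lower bound, keep only $j=j_*$ and the label $u=(\omega,\xi_0)$ nearest to $u_0$. With probability tending to one, $|\omega-\omega_0|\lesssim L^{-2}$ and, by continuity of $\nu$, $\nu_u\ge L^{-3}$. Given $u_0$, the difference $\log S_{j_*}(\chi_u)-\Gamma$ is a sum of independent terms of size $O(L^{-2}\ell^{-1/2})$. Each has uniform average zero, and hence mean $O(L^{-2}/\ell)$. The difference therefore tends to zero in probability.

Thus the right side of Eq. (24) equals $\Gamma+O(\log L)$ with probability tending to one. Since $L^{1/3}=o(\sqrt L)$, Eq. (23) now proves Eq. (3).

Equation (4) is a consequence. Put $\beta=-\Phi^{-1}(f)$. The states with $\log I_n>L/2+(\beta-\delta)\sqrt L$ carry weight exceeding $f$, and there are at most $Ne^{-L/2-(\beta-\delta)\sqrt L}$ of them. Conversely, any set of weight $f$ must take a fixed positive weight from states with $\log I_n\le L/2+(\beta+\delta)\sqrt L$. This requires at least a constant times $Ne^{-L/2-(\beta+\delta)\sqrt L}$ states. Letting $\delta\to0$ gives Eq. (4).

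### B. Typical states

Let $Y_{\max}=\max_u2\,{\rm Re}\,Y_{j_*}(\chi_u)$, and fix $\delta>0$. By Eq. (14), the tenth moment of each term under $\mathcal H$ is the same as for independent uniform phases, and so is $O(L^5)$. There are $O(L^4)$ labels, so

$$P(Y_{\max}>\delta L/2)\lesssim\delta^{-10}L^{-1}\to0 .$$

In the model, $|\omega_0|\le L^2-1$ except with probability $O(e^{-cL^2})$. For the nearest label $u$, expanding the exponential gives

$$
\mathbb E_{Q_*}\big[e^{-2{\rm Re}Y_{j_*}(\chi_u)}\,\big|\,u_0\big]
=\prod_{\ell\le y_{j_*}}\left[1-\frac1\ell+O\!\left(\ell^{-3/2}+\frac1{L^2\ell}\right)\right]=e^{-L/2+O(\Delta)} .
$$

Markov's inequality and Eq. (18) then give

$$Q(Y_{\max}\le\delta L/2)\le e^{-(1-\delta)L/2+O(\Delta)} .$$

Using $dQ=I\,dP$ once more,

$$
P\big(I>e^{-(1/2-\delta)L}\big)\le P(Y_{\max}>\delta L/2)+e^{(1/2-\delta)L}\,Q(Y_{\max}\le\delta L/2)\to0 .
$$

This is Eq. (5).

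## VIII. Conclusion

For these maps, the linear envelope correctly describes how the weight of a wavepacket is distributed in quasi-energy. Its division among individual states is governed by long-time recurrences. Kaplan and Heller anticipated that an isolated recurrence would multiply the envelope by a further oscillating factor [2]. Here each split prime supplies such a factor. Because $\sum1/\ell$ diverges, their product has no finite-variance limit as $\hbar\to0$, and it produces log-normal intensities and a totalitarian scar.

Uniform hyperbolicity and a nondegenerate spectrum therefore do not imply Eq. (1), whatever finite symmetry factor is included. Since the variance grows only as $\log\log N$, the limiting law will be approached very slowly.

We have not treated other values of $N$, or discriminants with square factors. It also remains to find a lower bound matching Eq. (5), and to determine how large a nonlinear perturbation must be to restore Porter–Thomas statistics.
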